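\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Tf}{\mathfrak{T}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\hrn}{\widehat{\mathcal{R}}_N}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Independent Sets of Triangular Cacti]{On the Local-Global Principle for Independent Sets of Triangular Cacti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
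Linek asked which integers count the independent sets of a tree. We treat the same question for triangular cacti, the connected graphs with no cycle longer than three, and prove that all but $O(N^{1-\eta})$ of the integers up to $N$ occur. This settles the density form of the question for connected $H$-minor-free graphs, for every 2-connected $H$ except the triangle. The excepted case, that of trees, remains open. The proof applies the circle method to a semigroup of integer matrices which is not unimodular.
\end{abstract}

\maketitle

\section{Introduction}

A set of vertices in a graph $G$ is \emph{independent} if it spans no edge. Let $i(G)$ be the number of such sets, the empty set included. Since $i(K_n)=n+1$, the question of which integers are values of $i$ becomes interesting only when $G$ is confined to a class of graphs. Its study goes back to Linek \cite{Li89}. The following is known.\\

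(1) \emph{Bipartite graphs}: Linek showed that every positive integer is $i(G)$ for some bipartite $G$. He noticed that trees miss certain values, and asked whether they miss infinitely many.\\

(2) \emph{The conjectures for trees}: Chan, Heilman and Panova \cite{CHP26} checked that trees attain every integer from $88014$ to $3\cdot10^7$, and conjectured that no larger integer is missed. They also stated the weaker conjecture that the values have positive density.\\

(3) \emph{Common factors}: Wagner \cite{Wa09} proved that $i(T)$ is even for almost all trees $T$. A typical integer therefore cannot be reached by choosing a typical tree.\\

(4) \emph{A power lower bound}: Trees attain at least $N^{0.1966-o(1)}$ values up to $N$ \cite{CHP26}.\\

(5) \emph{Planar graphs}: Almost every integer is $i(G)$ for a connected planar $G$ \cite{CHP26}. As in the work of Chan, Kontorovich and Pak on spanning trees \cite{CKP24}, the proof turns a continued fraction into a graph. It then quotes the density one theorem for Zaremba's conjecture, due to Bourgain and Kontorovich \cite{BK14}, in Huang's form with partial quotients at most five \cite{Hu15}. The graphs obtained may contain $K_4$.\\

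Here we come down from planar graphs to the class just above trees. By a \emph{triangular cactus} we mean a connected simple graph in which every cycle is a triangle. Thus each block is an edge or a triangle.

\begin{thm}[Density One Theorem]\label{main}
There are constants $\eta>0$ and $\Delta$ such that all but $O(N^{1-\eta})$ of the integers $1\le n\le N$ are of the form $i(G)$, with $G$ a triangular cactus of maximum degree at most $\Delta$.
\end{thm}

In particular there is no local obstruction, and almost every prime occurs. A 2-connected minor of a graph is a minor of one of its blocks, so we obtain:

\begin{cor}
Let $H$ be any 2-connected simple graph other than the triangle. Then almost every positive integer is the number of independent sets of a connected $H$-minor-free graph. The same holds for connected outerplanar graphs.
\end{cor}

When $H$ is the triangle the graphs in question are trees. We do not reach this case, and both conjectures in (2) remain open.\\

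With edges and triangles as the only blocks, the construction in (5) produces just the partial quotients $1$ and $2$. Hensley \cite{He96} conjectured that these suffice for all large denominators. However, the corresponding Cantor set has dimension $0.531\ldots$, far below what is needed in \cite{BK14,FK14,Hu15}, and the recent preprints \cite{Sh26,Zh26} on Zaremba's conjecture require very large alphabets. We therefore bring in further graph operations. Their matrices have even determinant, so they can create common factors as in (3), and they satisfy relations. Our first ingredient is a large family of words which avoids both defects (Proposition \ref{block}). The second is that a cactus may branch. Gluing at a vertex multiplies vectors coordinatewise, and this supplies bilinear forms at every scale.\\

The last ingredient is a \emph{spectral gap}. Let $F_c=\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$, and let $M_m$ be a product of $m$ independent matrices, each equal to $F_1$ with probability $3/5$ and to $F_2$ with probability $2/5$. Put $J_2(q)=q^2\prod_{p|q}(1-p^{-2})$.

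\begin{thm}[Spectral Gap]\label{spec}
For every $t_1>0$ there is $\rho<1$ with the following property. Let $x,x'\in\ZZ^2$ be primitive, with $x_1\ge x_2>0$ and $x_1'\ge x_2'>0$, and let $n_m=x\cdot M_mx'$. Then for $(a,q)=1$ and $t\in\RR$,
\begin{align}
\EE\, n_m^{it}\Big(e_q(an_m)-\frac{\mu(q)}{J_2(q)}\Big)&\ll q(1+|t|)^2\rho^m,\label{gap1}\\
\EE\, n_m^{it}&\ll(1+|t|)^2\rho^m\qquad\text{if }|t|\ge t_1.\label{gap2}
\end{align}
The implied constants depend only on $t_1$.
\end{thm}

This is a variant of results of Bourgain--Gamburd--Sarnak \cite{BGS11} and Magee--Oh--Winter \cite{MOW19}. We need every modulus $q$, so we include a short proof. The frame of the circle method, with its multilinear ensemble and its $\ell^2$ treatment of the minor arcs, is that of Bourgain and Kontorovich \cite{BK14}.\\

\textbf{Plan for the paper}: In \S2 we construct the building blocks of our ensemble, bound their concentration in lattices, and prove Theorem \ref{spec}. The ensemble is defined in \S3.1. The major arcs are treated in \S3.2, and two ranges of minor arcs in \S3.3 and \S3.4. Theorem \ref{main} is deduced in \S3.5.\\

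\textbf{Notation}: We put $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. The symbols $\PP$ and $\EE$ denote probability and expectation. For vectors $u,v\in\ZZ^2$, the dot product is $u\cdot v$, while $uv=(u_1v_1,u_2v_2)$. The \emph{slope} of $u$ is $u_2/u_1$. Matrices act on columns. The divisor function is $\tau$, and the divisor bound is used freely. From \S2.3 on, implied constants may depend on the number of factors in a coordinatewise product, unless they are called absolute. That number is eventually fixed.

\section{Local Property}

\subsection{The Cactus Semigroup}
To a triangular cactus $G$ with a root we attach the pair $(a,b)$, where $a$ counts the independent sets avoiding the root and $b$ those containing it. So $i(G)=a+b$. Let $\PC$ be the set of all such pairs. A path on four vertices rooted at an end gives $(5,3)\in\PC$.

Identifying the roots of two cacti shows that $uv\in\PC$ whenever $u,v\in\PC$. Hence
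\begin{equation}\label{dot}
u\cdot v\ \text{ is the number of independent sets of a triangular cactus, for all }u,v\in\PC.
\end{equation}
The set $\PC$ is also preserved by the matrices
\[
F_1=\mat{1&1\\1&0},\qquad D=\mat{2&0\\0&1},\qquad A_j=\mat{2^j+1&2^j\\2^j&0}\quad(j\ge0).
\]
Indeed, $F_1$ joins a new root to the old one, and $D$ attaches a leaf to the root. For $A_j$ we form a triangle from the old root, a new root, and a third vertex carrying $j$ leaves. Note that $A_0=F_2$. Gluing and the matrices $F_1,F_2,D$ already appear in \cite{CHP26}.

\subsection{A Free Subsystem}
Let $\alpha=(\sqrt3-1)/2=0.366\ldots$, so that $1/\alpha=2+2\alpha$ and $1/(2\alpha)=1+\alpha$. Consider coprime positive pairs $(a,b)\ne(2,1)$ whose slope $\xi=b/a$ lies in $(\alpha,2\alpha)$. Such a pair has \emph{type} I, II or III according as it is (odd, even), (odd, odd) or (even, odd). It has \emph{sign} $-$ if $\xi<1/2$ and $+$ if $\xi>1/2$. Type and sign make up its \emph{state}.

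We use ten \emph{letters}, each allowed only in certain states. In the table, $k\in\{1,2,3\}$ and $(a',b')$ is the image of $(a,b)$. For $F_1$ and $F_2$ the new states are listed for the old types I, II, III in this order.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{letter}&\text{allowed in}&\text{new state}&a'/b'\\ \hline
F_1&\text{all states}&\mathrm{II}^+,\ \mathrm{III}^+,\ \mathrm{I}^+&1+\xi\\
H_k=F_1^2D^k&\mathrm{II}^\pm,\ \mathrm{III}^\pm&\mathrm{II}^+&(2+2^{-k}\xi)/(1+2^{-k}\xi)\\
G_k=F_2D^k&\mathrm{II}^\pm,\ \mathrm{III}^\pm,\text{ except }G_1\text{ in }\mathrm{II}^-&\mathrm{I}^-&2+2^{-k}\xi\\
F_2&\text{all states}&\mathrm{III}^-,\ \mathrm{II}^-,\ \mathrm{I}^-&2+\xi\\
A_1&\mathrm{I}^\pm,\ \mathrm{II}^\pm&\mathrm{I},\text{ sign reversed}&3/2+\xi\\
A_2&\mathrm{I}^+,\ \mathrm{II}^+&\mathrm{I}^+&5/4+\xi
\end{array}
\]
In each row the new slope is again in $(\alpha,2\alpha)$. The new pair is coprime, because it has an odd coordinate and each determinant is a power of $2$ up to sign.

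\begin{lem}\label{free}
Distinct sequences of allowed letters, applied to $(5,3)$, lead to distinct pairs.
\end{lem}

\begin{proof}
Every letter increases $a$, so it suffices to recover the last letter from $(a',b')$. For the first four rows, $a'/b'$ lies respectively in
\[
(1+\alpha,\sqrt3),\qquad(\sqrt3,2),\qquad(2,2+\alpha),\qquad(2+\alpha,2+2\alpha).
\]
The ratio also determines $k$, since the intervals $2^{-k}(\alpha,2\alpha)$ are disjoint. (This is the principle behind Gosper's continued logarithms.)

The letter $A_j$ gives $2^j\,\|\,b'$, which separates $A_1$ from $A_2$. It also separates both from $H_k$, for which $b'$ is odd. For $A_2$ we have $7/4<a'/b'<2$, which excludes $F_1,G_k,F_2$. For $A_1$ we have $1.86<a'/b'<2.24$, which excludes $F_1$ and $F_2$. Finally, $G_k$ gives $b'=2^ka$, so $2\,\|\,b'$ forces $k=1$ and $a$ odd. The old state is then $\mathrm{II}^+$, and $a'/b'>2.25$.
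\end{proof}

From now on
\[
s=1.54.
\]

\begin{prop}\label{block}
For every large $L$ there is a random pair $w\in\PC$ such that:
\begin{enumerate}
\item $L\ll w_2\le w_1\le L$;
\item the first coordinate of any value of $w$ is coprime to the second coordinate of any value of $w$;
\item $\PP(w=v)\le L^{-s+o(1)}$ for every $v$;
\item $\PP(d_1|w_1,\ d_2|w_2)\le L^{o(1)}(d_1d_2)^{-s/2}$ for all $d_1,d_2\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof we measure pairs by $\|(a,b)\|=2a+b$. The letters $F_1,F_2,G_k,H_k,A_1,A_2$ multiply this norm by
\[
\frac{3+2\xi}{2+\xi},\quad\frac{5+2\xi}{2+\xi},\quad\frac{5\cdot2^k+2\xi}{2+\xi},\quad\frac{5\cdot2^k+3\xi}{2+\xi},\quad4,\quad\frac{14+8\xi}{2+\xi}.
\]
These factors exceed $3/2$ and are monotone in $\xi$. For each sign, the next table gives an upper bound $\beta$ for the factor and a weight $\lambda\le\beta^{-s}$.
\[
\begin{array}{c|cccccccccc}
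&F_1&F_2&G_1&G_2&G_3&H_1&H_2&H_3&A_1&A_2\\ \hline
\beta\ (-)&1.6&2.423&4.54&8.77&17.3&4.7&8.92&17.4&4&\\
\lambda\ (-)&.484&.255&.097&.035&.012&.092&.034&.012&.118&\\ \hline
\beta\ (+)&1.634&2.4&4.4&8.4&16.4&4.6&8.6&16.6&4&7.27\\
\lambda\ (+)&.469&.259&.102&.037&.013&.095&.036&.013&.118&.047
\end{array}
\]
Order the states as $\mathrm I^-,\mathrm I^+,\mathrm{II}^-,\mathrm{II}^+,\mathrm{III}^-,\mathrm{III}^+$, and add the weights of the letters leading from one state (row) to another (column). The resulting matrix satisfies
\[
\mat{0&.118&0&.484&.255&0\\ .118&.047&0&.469&.259&0\\ .047&.118&.255&.138&0&.484\\ .270&.047&.259&.144&0&.469\\ .399&.484&0&.138&0&0\\ .411&.469&0&.144&0&0}
\mat{79\\81\\90\\100\\84\\84}=\mat{79.378\\81.785\\90.677\\102.243\\84.525\\84.858}.
\]
Let $h$ be the column on the left. The column on the right is larger in every entry.

Run a Markov chain from $(5,3)$, choosing each allowed letter with probability proportional to $\lambda\, h(\text{new state})$. This probability is at most $\lambda\,h(\text{new state})/h(\text{old state})$. By telescoping and Lemma \ref{free},
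\begin{equation}\label{visit}
\PP(\text{the chain visits }v)\ll\|v\|^{-s}.
\end{equation}
Stop when the norm first exceeds $L/100$. Then apply $F_1$ at most twice, so that both coordinates become odd, and call the result $w$. This gives (1), and (3) with a constant in place of $L^{o(1)}$.

For (4) we may assume that $d=d_1d_2$ is odd, large, and at most $L^2$. Let $v$ be the first pair on the chain with norm above $\sqrt d/100$. Then $w=F_1^jWv$, where $j\le2$ and $W$ is a word of norm $\asymp L/\sqrt d$. Fix $j$, $W$ and the state of $v$. Since $F_1^jW$ is invertible modulo $d$, the conditions $d_1|w_1$, $d_2|w_2$ place $v$ in a lattice of index $d$. The determinant of two candidates for $v$ is divisible by $d$ and less than $d$ in absolute value. As they are primitive, there is at most one candidate, and by \eqref{visit} its probability is $O(d^{-s/2})$. It remains to sum over $W$ the probability that the chain, from the given state, continues with $W$. This sum is $O(1)$, because norms grow geometrically, so that only $O(1)$ initial words of a trajectory have norm $\asymp L/\sqrt d$. Thus (4) also holds with a constant.

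To obtain (2), colour the primes red or blue at random. For each value of $w$, the chance that all primes of $w_1$ are red and all primes of $w_2$ are blue is at least $1/\tau(w_1w_2)\ge L^{-o(1)}$. So for some colouring this event has probability at least $L^{-o(1)}$. We condition $w$ on it.
\end{proof}

\subsection{Distribution in Lattices}
We call independent copies of $w$ \emph{branches}. Let $u=w^{(1)}\cdots w^{(j)}$ be a product of $j$ branches. It lies in $\PC$, it is primitive by (2), and both its coordinates are $\asymp L^j$. By (3) and the divisor bound,
\begin{equation}\label{atom}
\PP(u=v)\le L^{-sj+o(1)}\quad\text{for every }v.
\end{equation}

\begin{lem}\label{lattice}
Let $0<\sigma\le s$. Let $y$ be a random pair of positive integers and $\GG$ an event, jointly independent of the branches of $u$. Suppose that $y_1\asymp y_2$ and
\[
\PP(\GG,\ d_1|y_1,\ d_2|y_2)\le B(d_1d_2)^{-\sigma/2}\quad\text{for all }d_1,d_2.
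\]
Let $\Lambda\subset\ZZ^2$ be a lattice of index $I\le L^{O(1)}$, and let $\mathcal J$ be an interval of length $O(1/K)$, where $K\ge1$. Then
\[
\PP(\GG,\ yu\in\Lambda,\ \mathrm{slope}(yu)\in\mathcal J)\ll BL^2\min(IK,L^{2j})^{-\sigma/2}.
\]
\end{lem}

\begin{proof}
Prescribe the greatest common divisor of $I$ with each coordinate of $y,w^{(1)},\dots,w^{(j)}$. There are $L^{o(1)}$ ways to do this. Let $g_0,g_1,\dots,g_j$ be the products of the two prescribed numbers for these $j+1$ pairs, and put
\[
\Pi_r=g_0\prod_{i>r}g_i,\qquad E_r=L^{2r}\Pi_r\qquad(0\le r\le j).
\]
The probability that $\GG$ holds and that $y,w^{(r+1)},\dots,w^{(j)}$ have the prescribed divisors is at most $BL^{o(1)}\Pi_r^{-\sigma/2}$. Fix these pairs and let $y'$ be their product, so that $(I,y_1'y_2')\le\Pi_r$.

Let $v,v'$ be two values of $w^{(1)}\cdots w^{(r)}$ for which the event of the lemma occurs. Then
\[
I\mid y_1'y_2'\det(v,v'),\qquad|\det(v,v')|\le CL^{2r}/K
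\]
for a constant $C$. If $E_r<IK/C$, the determinant vanishes and $v=v'$. By \eqref{atom}, the event together with the prescribed divisors therefore has probability at most $BL^{o(1)}E_r^{-\sigma/2}$, provided that $r=0$ or $E_r<IK/C$.

Take the largest such $r$. If $r=j$, then $E_r\ge L^{2j}$. Otherwise $E_r\ge E_{r+1}/L^2\ge IK/(CL^2)$. The lemma follows since $\sigma<2$.
\end{proof}

\subsection{Proof of Theorem \ref{spec}}
Let $X_q$ be the set of primitive vectors modulo $q$, so $|X_q|=J_2(q)$. Let $V=L^2(X_q)$ for the uniform probability measure. For Lipschitz $f:[0,1]\to V$ define
\[
(\LL f)(\xi)=\sum_{c=1,2}p_c\,(c+\xi)^{it}f\Big(\frac1{c+\xi}\Big)\circ F_c,\qquad p_1=\tfrac35,\quad p_2=\tfrac25 .
\]
For a word $W=F_{c_1}\cdots F_{c_\ell}$ with top row $(A,B)$, write $W\xi=[0;c_1,\dots,c_{\ell-1},c_\ell+\xi]$. Then
\[
(\LL^\ell f)(\xi)=\EE\,(A+B\xi)^{it}f(W\xi)\circ W,
\]
where $W$ is distributed as $M_\ell$. We have $B\le A$, and the map $\xi\mapsto W\xi$ has derivative at most $A^{-2}\le2^{1-\ell}$ in absolute value. Hence
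\begin{equation}\label{LY}
\|\LL^\ell f\|_\infty\le\|f\|_\infty,\qquad\Lip(\LL^\ell f)\le|t|\,\|f\|_\infty+2^{1-\ell}\Lip f .
\end{equation}
We claim that
\begin{equation}\label{decay}
\|\LL^mf\|_\infty\ll(1+|t|)\rho^m(\|f\|_\infty+\Lip f)
\end{equation}
if $|t|\ge t_1$, or if all values of $f$ have mean zero.

The theorem follows from this. By M\"obius inversion, the mean of $v\mapsto e_q(a\,x\cdot v)$ on $X_q$ is $\mu(q)/J_2(q)$. Let $g$ be this function minus its mean, and let $f(\xi)=(x_1+x_2\xi)^{it}g$. Up to a factor of modulus one, the left side of \eqref{gap1} is the value of $(\LL^mf)(x_2'/x_1')$ at $x'\in X_q$. Evaluation at a point has norm at most $q$ on $V$, so we get \eqref{gap1}. Taking $q=1$ and $g=1$ gives \eqref{gap2}.

To prove \eqref{decay}, split a word of length $2\ell$ into halves $W_1W_2$, with top rows $(A,B)$ and $(A',B')$. Put $\zeta=W_2\xi$ and $\chi=B/A=W_1^T0$. Both lie in $[1/3,1]$, and $W_1^T$ has the same law as $W_1$. Replacing $f(W_1\zeta)$ by $f(W_10)$, we find that
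\begin{equation}\label{split}
\big\|(\LL^{2\ell}f)(\xi)-\EE\,(1+\chi\zeta)^{it}U(W_2)h(W_1)\big\|\le2^{1-\ell}\Lip f .
\end{equation}
Here $h(W_1)=A^{it}f(W_10)\circ W_1$, and $U(W_2):g\mapsto(A'+B'\xi)^{it}g\circ W_2$ is unitary.

Let $\kappa$ be the norm of the kernel $(1+\chi\zeta)^{it}$ as a bilinear form on square-integrable functions of $W_1$ and of $W_2$, maximized over $\xi$. Pairing \eqref{split} with a unit vector and expanding in an orthonormal basis of $V$ gives
\begin{equation}\label{kappa}
\|\LL^{2\ell}f\|_\infty\le\kappa\|f\|_\infty+2^{1-\ell}\Lip f .
\end{equation}
That the twist modulo $q$ is harmless at this stage was observed by Oh and Winter \cite{OW16}.\\

\emph{Case 1: $|t|\ge t_0$, a large constant.} We follow Dolgopyat's iteration \cite{Do98}. The cancellation comes from the elementary form of the fractal uncertainty principle, compare \cite{BD17}.

Note that $p_1\le1.634^{-1.03}$ and $p_2\le2.423^{-1.03}$. By the table of expansion factors, a given word with upper left entry $A$ thus has probability $O(A^{-1.03})$. For $2^{1-\ell}\le\delta\le1$, cut each word at the shortest prefix with $A^2\ge1/\delta$. The images of $[0,1]$ under these prefixes have disjoint interiors and length $\asymp\delta$. So each of $\chi,\zeta$ lies in a given interval of length $\delta$ with probability $O(\delta^{0.515})$.

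Choose $\ell$ with $2^\ell\asymp t^2$. Let $G(y)$ be $(1+e^y)^{it}$ times a fixed smooth cutoff equal to $1$ on $[-3,0]$. Van der Corput's second derivative test, together with partial integration when $|\omega|\ge2|t|$, gives
\[
G(y)=\int\widehat G(\omega)e^{i\omega y}d\omega,\qquad\widehat G(\omega)\ll|t|^{-1/2}(1+\omega^2/t^2)^{-1}.
\]
If $\phi$ is a scalar function of $W_1$, and a tilde denotes an independent copy, then
\[
\int\frac{|\EE\,\phi\,\chi^{i\omega}|^2}{1+\omega^2/t^2}\,d\omega=\pi|t|\ \EE\,\phi\,\overline{\tilde\phi}\,e^{-|t||\log\chi-\log\tilde\chi|}\ll|t|^{0.485}\,\EE|\phi|^2 .
\]
The same holds for $\zeta$. The kernel is $G(\log\chi+\log\zeta)$, so Cauchy--Schwarz yields $\kappa\ll|t|^{-0.015}$.

Use the norm $\|f\|_\infty+|t|^{-1}\Lip f$. By \eqref{LY}, all powers of $\LL$ have norm at most $2$. By \eqref{kappa} followed by \eqref{LY}, $\LL^{3\ell}$ has norm at most $|t|^{-0.01}$ once $t_0$ is large. Since $\ell\asymp\log|t|$, iteration gives \eqref{decay}.\\

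\emph{Case 2: $t_1\le|t|\le t_0$.} The norm of an operator is at most its fourth Schatten norm, so
\[
\kappa^4\le\max_\xi\ \EE\cos(t\log\Xi),\qquad\Xi=\frac{(1+\chi\zeta)(1+\tilde\chi\tilde\zeta)}{(1+\chi\tilde\zeta)(1+\tilde\chi\zeta)}=1+\frac{(\chi-\tilde\chi)(\zeta-\tilde\zeta)}{(1+\chi\tilde\zeta)(1+\tilde\chi\zeta)}.
\]
Fix $r$ large in terms of $t_0$, and let $\ell\ge r+2$. With probability $\gg_r1$, the words giving $\chi,\tilde\chi$ first differ at place $r+1$, and so do those giving $\zeta,\tilde\zeta$. After the common prefix is removed, one point of each pair is at least $1/2$ and the other is at most $3/7$. On this event we therefore have $1\ll_r|\log\Xi|\le1/t_0$. Hence $\kappa\le1-c$, with $c=c(t_1)>0$ independent of $\ell$.

By \eqref{LY} and \eqref{kappa}, for a large fixed $\ell$ the operator $\LL^{2\ell}$ contracts the norm $\|f\|_\infty+\frac{c}{2t_0}\Lip f$ by the factor $1-c/2$. This gives \eqref{decay}.\\

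\emph{Case 3: $|t|\le t_1$ and $f$ has values of mean zero.} By Case 2 we may take $t_1$ as small as we like. The matrices
\[
(F_2F_1)(F_1F_1)^{-1}=\mat{1&1\\0&1},\qquad(F_1F_2)(F_1F_1)^{-1}=\mat{2&-1\\1&0}
\]
generate $SL(2,\ZZ)$, which is transitive on $X_q$. Selberg's $\frac3{16}$ theorem \cite{Se65} implies property $(\tau)$ for congruence quotients, see \cite[Chapter 4]{Lu94}. Thus one of these two matrices moves any $g\in V$ of mean zero by at least $c\|g\|$, with $c>0$ independent of $q$. By the parallelogram law, $\|\EE\,g\circ M_2\|\le\rho_0\|g\|$ for an absolute $\rho_0<1$.

In \eqref{split}, the factors $(1+\chi\zeta)^{it}$ and $(A'+B'\xi)^{it}$ are $1+O(\ell|t|)$. So for even $\ell$,
\[
\|\LL^{2\ell}f\|_\infty\le\big(\rho_0^{\ell/2}+O(\ell t_1)\big)\|f\|_\infty+2^{1-\ell}\Lip f .
\]
Take $\ell$ large and then $t_1$ small. By \eqref{LY}, $\LL^{2\ell}$ then contracts $\|f\|_\infty+\Lip f$ by the factor $1/2$. This completes the proof of \eqref{decay}. \qed

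\section{Circle Method}

In this section we prove Theorem \ref{main}. It is enough to bound the number of exceptions in $[N,2N]$ for large $N$.

\subsection{Setup of the circle method}
Put
\[
\sigma=1.53,\qquad\epsilon=10^{-5},\qquad T=N^{\epsilon^2},\qquad m_1=\lfloor\tfrac12\log T\rfloor,\qquad m_2=\lfloor4\log T\rfloor .
\]
Let $t_1$ be the small absolute constant fixed in Lemma \ref{arch} below, and let $\rho$ be given by Theorem \ref{spec}. We choose $Q_0=N^{\eta_0}$ with a fixed $0<\eta_0<1/10$, and then $L=N^{1/k}$ with $k$ a large fixed multiple of $\epsilon^{-2}$, so that
\begin{equation}\label{param}
Q_0^{10}\rho^{m_1}\ll1,\qquad L^{11}\le Q_0^{0.001},\qquad L^2\le N^{\epsilon/2}.
\end{equation}

Our ensemble consists of three independent objects:
\begin{itemize}
\item a product $x$ of $(1-\epsilon-\epsilon^2)k$ branches;
\item a product $x'$ of $\epsilon k$ branches;
\item a matrix $M=M_m$, where $m$ is uniform among the integers in $[m_1,m_2]$.
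\end{itemize}
Set
\[
y=Mx',\qquad\nn=x\cdot y .
\]
By \eqref{dot}, every value of $\nn$ is $i(G)$ for a triangular cactus $G$. The construction shows that $G$ has maximum degree $O(k)$.

Fix a smooth $\psi\ge0$ supported in $[1/2,3]$ and equal to $1$ on $[3/4,5/2]$. The representation function and its Fourier transform are
\[
\mathcal R_N(n)=\psi(n/N)\,\PP(\nn=n),\qquad\hrn(\theta)=\EE\,\psi(\nn/N)e(\theta\nn).
\]
Let $\tf(\beta)=\max(1-|\beta|,0)$, so that $\hat\tf(u)=(\sin\pi u/\pi u)^2$. The major arcs are weighted by
\[
\Tf(\theta)=\sum_{q\le Q_0}\ \sum_{\substack{a\in\ZZ\\(a,q)=1}}\tf\Big(\frac N{Q_0}\Big(\theta-\frac aq\Big)\Big).
\]
The summands have disjoint supports. We write $\mathcal R_N=\mathcal M_N+\mathcal E_N$, where
\[
\mathcal M_N(n)=\int_0^1\Tf(\theta)\hrn(\theta)e(-n\theta)\,d\theta .
\]
We shall bound $\mathcal M_N$ from below at every $n\in[N,2N]$, and $\mathcal E_N$ from above in $\ell^2$.

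\subsection{Major Arc Analysis}
We begin with the Archimedean place.

\begin{lem}\label{arch}
For $n\in[N,2N]$ we have $\PP\big(|\nn-n|\le N/(2Q_0)\big)\gg1/(Q_0\log N)$.
\end{lem}

\begin{proof}
Fix $x$ and $x'$, and let $\lambda$ be the sum of the laws of $\log n_m$ over $m_1\le m\le m_2$. We may realize all the $M_m$ together by multiplying on the left at each step. The first coordinate $b_m$ of $M_mx'$ then satisfies
\[
\tfrac43\le b_{m+1}/b_m\le3\quad(m\ge1),\qquad x_1b_m\le n_m\le2x_1b_m .
\]
So $\lambda$ gives every unit interval a mass bounded by an absolute constant. Moreover $n_{m_1}\ll NT^{-0.4}$, $n_{m_2}\gg NT^{0.1}$ and $n_{m+1}\le6n_m$. Therefore $\lambda([\log n-1,\log n+1])\ge1$.

Let $0\le g\le1$ be a fixed smooth bump, rescaled so that it is supported within $1/(10Q_0)$ of $\log n$ and $\int g\asymp1/Q_0$. Put $\Phi(h)=\int g(u-h)\,d\lambda(u)$. Then
\[
\int_{-2}^2\Phi(h)\,dh\ge\int g .
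\]
Let $\phi$ be a fixed Schwartz function with $\int\phi(u)e^{-itu}du=1$ for $|t|\le1$, and let $\phi_1(u)=t_1\phi(t_1u)$. Write $g=g*\phi_1+(g-g*\phi_1)$. By the bound on unit intervals, the first part contributes $O(t_1\int g)$ to $\Phi'$, with an absolute constant. The second part has only frequencies $|t|\ge t_1$, so by \eqref{gap2} it contributes $O(Q_0^3\rho^{m_1}\log N)$.

If $t_1$ is a small enough absolute constant, then $|\Phi'|\le\frac1{16}\int g$ by \eqref{param}. Thus $\Phi(0)\ge\frac18\int g$. Dividing by $m_2-m_1+1$ and averaging over $x,x'$ proves the lemma.
\end{proof}

\begin{thm}\label{major}
For all $n\in[N,2N]$ we have $\mathcal M_N(n)\gg N^{-1}(\log N)^{-2}$.
\end{thm}

\begin{proof}
Put $g(u)=\psi(e^u/N)\,\hat\tf\big(Q_0(e^u-n)/N\big)\ge0$. Unfolding the integral gives
\[
\mathcal M_N(n)=\frac{Q_0}N\sum_{q\le Q_0}\ \sum_{\substack{a\bmod q\\(a,q)=1}}e_q(-an)\ \EE\,g(\log\nn)e_q(a\nn).
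\]
The function $g$ is supported on an interval of bounded length, and $g^{(r)}\ll_rQ_0^r$. So $\int|\hat g(t)|(1+|t|)^2dt\ll Q_0^3$. By Fourier inversion and \eqref{gap1},
\[
\mathcal M_N(n)=\frac{Q_0}N\,\EE\,g(\log\nn)\sum_{q\le Q_0}\frac{\mu(q)c_q(n)}{J_2(q)}+O\Big(\frac{Q_0^7\rho^{m_1}}N\Big),
\]
where $c_q$ is Ramanujan's sum. Since $|c_q(n)|\le(q,n)$, completing the sum over $q$ changes it by $O(\tau(n)/Q_0)$. The completed sum is
\[
\prod_{p\nmid n}\Big(1+\frac1{p^2-1}\Big)\prod_{p|n}\Big(1-\frac1{p+1}\Big)=\frac{\pi^2}6\cdot\frac{\varphi(n)}n\gg\frac1{\log N}.
\]
Lemma \ref{arch} gives $\EE\,g(\log\nn)\gg1/(Q_0\log N)$, and the error term is negligible by \eqref{param}.
\end{proof}

\subsection{Minor Arc Analysis I}
The two coordinates of $x$ are comparable, and so are those of $x'$. Hence there is a constant $C$ such that $\psi(\nn/N)\neq0$ implies the event
\[
\GG=\{T/C\le\|M\|\le CT\},
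\]
which depends on $M$ alone. On this event $y_1\asymp y_2\asymp N^{\epsilon+\epsilon^2}$. We work with
\[
S(\theta)=\EE\,\mathbf 1_{\GG}\,e(\theta\nn).
\]
For powers of two $Q,K\ge1$ let
\[
\mathfrak W(Q,K)=\Big\{\frac aq+\beta:\ (a,q)=1,\ Q\le q<2Q,\ K\le1+N|\beta|<2K\Big\}\subset\RR/\ZZ,
\]
and write $R=QK$. By Dirichlet's theorem, the sets with $R\le2\sqrt N$ cover the circle.

\begin{thm}\label{minor}
For $R\le2\sqrt N$,
\[
\int_{\mathfrak W(Q,K)}|S(\theta)|^2d\theta\ll L^{11}N^{-1}R^{-0.004}.
\]
\end{thm}

The proof occupies this subsection and the next. It rests on the numerical inequality
\begin{equation}\label{num}
\gamma(2-\sigma)-\frac\sigma2<-0.0047,\qquad\text{where }\gamma=2-\frac\sigma4=1.6175 .
\end{equation}
We use the large sieve in the following standard form. Let $\nu$ be a measure on $\RR^2/\ZZ^2$ which gives mass at most $B$ to every square of side $1/Y$. Then any $f(\xi)=\sum_{|v|\ll Y}c_ve(v\cdot\xi)$ satisfies
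\begin{equation}\label{LS}
\int|f|^2d\nu\ll BY^2\sum_v|c_v|^2 .
\end{equation}
(Write $f$ as its convolution with a rapidly decaying kernel of width $1/Y$, and apply Cauchy--Schwarz.)\\

In this subsection we assume that
\[
R^{\gamma+1/2}\le N^{1-5\epsilon}.
\]
Let $Y$ be a power of $L$ with $LR^\gamma\le Y\le L^2R^\gamma$. Factor $x=uv$, where $v$ is the product of $\log_LY$ of the branches and $u$ is the product of the other $j$. With $z=yu$ we have
\[
S(\theta)=\EE\,\mathbf1_\GG\,f(\theta z),\qquad f(\xi)=\EE\,e(v\cdot\xi).
\]
On $\GG$ both coordinates of $z$ are $\asymp N/Y$. By \eqref{atom}, the coefficients of $f$ satisfy $\sum|c_v|^2\ll LY^{-\sigma}$. By \eqref{param}, $L^{2j}\ge RN^{6\epsilon}$.

\begin{lem}\label{zlat}
Let $\Lambda$ have index $I$, and let $\mathcal J$ have length $O(1/K')$, where $K'\ge1$ and $IK'\ll RN^{6\epsilon}$. Then
\[
\PP(\GG,\ z\in\Lambda,\ \mathrm{slope}(z)\in\mathcal J)\ll L^4(IK')^{-\sigma/2}.
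\]
\end{lem}

\begin{proof}
Since $\det M=\pm1$, for fixed $M$ the conditions $d_1|y_1$, $d_2|y_2$ place $x'$ in a lattice of index $d=d_1d_2$. On $\GG$ they force $d\ll N^{2\epsilon(1+\epsilon)}$. Apply Lemma \ref{lattice} to $x'$, with the constant pair $(1,1)$ and the exponent $s$. As $s/(1+\epsilon)\ge\sigma$, we get
\[
\PP(\GG,\ d_1|y_1,\ d_2|y_2)\ll L^2\min(d,N^{2\epsilon})^{-s/2}\ll L^2d^{-\sigma/2}.
\]
A second application of Lemma \ref{lattice}, now to $y$ and $u$, gives the claim.
\end{proof}

The vector $z$ need not be primitive. For $\theta=a/q+\beta$, let $S_g$ be the part of $S(\theta)$ coming from the event $\GG_{g,q}=\GG\cap\{(z_1,z_2,q)=g\}$. Then
\begin{equation}\label{sumg}
|S(\theta)|^2\le\tau(q)\sum_{g|q}|S_g|^2 .
\end{equation}
Since $u$ is primitive, $(z_1,z_2)$ divides $y_1y_2$. So only $g\ll N^{3\epsilon}$ occur. All lattices below have index at most $gq$, and Lemma \ref{zlat} applies to them.

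Fix $g$, and put $q_1=q/g$ and $Q_1=Q/g$. On $\GG_{g,q}$ the point $az/q\in\RR^2/\ZZ^2$ has exact denominator $q_1$. Such points can cluster along rational lines of small height, and we compensate for this with a weight. Let
\[
\mathfrak h(z,q)=\min\{|h|:\ 0\ne h\in\ZZ^2,\ q\,|\,h\cdot z\},\qquad\omega(z,q)=1+\frac{Q_1^{\sigma/4}}{\mathfrak h(z,q)}.
\]

\begin{lem}\label{weight}
We have $\EE\,\mathbf1_{\GG_{g,q}}\,\omega(z,q)\ll L^4g^{-\sigma}$.
\end{lem}

\begin{proof}
The condition $z\in g\ZZ^2$ defines a lattice of index $g^2$. With the further condition $q|h\cdot z$, the index becomes $g^2q_1/(h_1,h_2,q_1)$. By Lemma \ref{zlat}, the expectation is
\[
\ll L^4g^{-\sigma}\Big(1+Q_1^{-\sigma/4}\sum_{0<|h|\le Q_1^{\sigma/4}}\frac{(h_1,h_2)^{\sigma/2}}{|h|}\Big).
\]
The terms with $(h_1,h_2)=d$ contribute $O(d^{\sigma/2-2}Q_1^{\sigma/4})$ to the sum, and this is summable over $d$.
\end{proof}

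Define a measure $\nu_g$ on $\RR^2/\ZZ^2$ by
\[
\int\phi\,d\nu_g=\sum_{\substack{Q\le q<2Q\\ g|q}}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\ \int_{K\le1+N|\beta|<2K}\EE\,\mathbf1_{\GG_{g,q}}\frac{\phi\big((a/q+\beta)z\big)}{\omega(z,q)}\,d\beta .
\]

\begin{lem}\label{cover}
Every square of side $1/Y$ has $\nu_g$-mass $O(L^4g^{1-\sigma/2}R^{-\sigma/2}/N)$.
\end{lem}

\begin{proof}
Lift the square to $\RR^2$, with centre $\xi$. We have $|\beta z|\ll K/Y\le L^{-1}Q^{-\gamma}$. So if $(a/q+\beta)z$ lies in the square, then $az/q$ is congruent to a point of the set $\Omega$ of rational points with exact denominator in $[Q_1,2Q_1)$ and within $O(L^{-1}Q^{-\gamma})$ of $\xi$. We first show that in this situation
\begin{equation}\label{cluster}
|\Omega|\ll\omega(z,q).
\end{equation}

We may assume that $|\Omega|\ge2$. A nondegenerate triangle with vertices in $\Omega$ would have area $\gg Q^{-3}$. Since $\gamma>3/2$ and $L$ is large, there is none. So $\Omega$ lies on a line $h\cdot p=c$, where $(h_1,h_2,c)$ is a primitive integer vector. If $b/r$ and $b'/r'$ are distinct points of $\Omega$, the cross product of $(b_1,b_2,r)$ and $(b_1',b_2',r')$ is a nonzero integer multiple of $(h_1,h_2,-c)$. Their distance is therefore at least $|h|/(rr')$, and
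\[
|\Omega|\ll1+Q^{-\gamma}Q_1^2/|h|\le1+Q_1^{\sigma/4}/|h| .
\]
As $az/q$ is congruent to a point of the line, $q$ divides $h\cdot z$. Thus $|h|\ge\mathfrak h(z,q)$, which proves \eqref{cluster}.

In view of \eqref{cluster}, it is enough to bound the contribution of a single $p\in\Omega$ with the weight $1/\omega$ removed. The point $p$ determines $q=gq_1$. The congruence $az/q\equiv p$ places $z$ in the lattice $q(\ZZ p+\ZZ^2)$, of index $g^2q_1=gq$. Given $z$, it determines $a$ modulo $q_1$, which leaves at most $g$ values of $a$.

Next, $\beta z=\xi-p+O(1/Y)$. Given $z$, this confines $\beta$ to a set of measure $O(1/N)$. It also confines the slope of $z$ to a fixed interval of length $O(1/K)$. This is trivial for bounded $K$, and otherwise follows from $|\beta z|\gg K/Y$. By Lemma \ref{zlat}, the contribution of $p$ is $\ll gN^{-1}L^4(gQK)^{-\sigma/2}$.
\end{proof}

By Cauchy--Schwarz and Lemma \ref{weight},
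\[
|S_g|^2\ll L^4g^{-\sigma}\ \EE\,\mathbf1_{\GG_{g,q}}\frac{|f(\theta z)|^2}{\omega(z,q)}.
\]
We insert this in \eqref{sumg} and integrate. Using $\tau(q)\ll L$, then \eqref{LS} and Lemma \ref{cover}, we obtain
\[
\int_{\mathfrak W(Q,K)}|S|^2\ll L^5\sum_gg^{-\sigma}\int|f|^2d\nu_g\ll\frac{L^{10}Y^{2-\sigma}R^{-\sigma/2}}N\sum_gg^{1-3\sigma/2}.
\]
The series converges, and $Y^{2-\sigma}\le LR^{\gamma(2-\sigma)}$. By \eqref{num}, Theorem \ref{minor} holds in this range.

\subsection{Minor Arc Analysis II}
Now assume that $R^{\gamma+1/2}>N^{1-5\epsilon}$. In particular $R>N^{0.4}$. Let $Z$ be a power of $L$ with
\[
R^{1/2}L^{-2}\le Z\le R^{1/2}L^{-1},
\]
and put $Y=N/Z\le L^2N^{5\epsilon}R^\gamma$. This time let $z$ be the product of $\log_LZ$ of the branches of $x$, and let $v$ be the product of $y$ and the remaining branches of $x$. Then $z$ is primitive, and
\[
S(\theta)=\EE f(\theta z),\qquad f(\xi)=\EE\,\mathbf1_\GG\,e(v\cdot\xi).
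\]
The frequencies of $f$ are $O(Y)$. Fixing $y$ and using \eqref{atom}, we see that $\sum|c_v|^2\ll LN^{4\epsilon}Y^{-\sigma}$.

\begin{lem}\label{tubes}
Let $\theta,\theta'\in\mathfrak W(Q,K)$, and let $z,z'$ be two values of the above product. If $\theta z-\theta'z'\in\ZZ^2+O(1/Y)$, then $z=z'$ and $\theta-\theta'\in\ZZ+O(1/N)$.
\end{lem}

\begin{proof}
Let $d=\det(z,z')$, so $d\ll R/L^2$. Taking the determinant with $z'$ gives
\[
\theta d\in\ZZ+O\Big(\frac R{NL^2}\Big).
\]
Write $\theta=a/q+\beta$. Since $R^2\ll N$, both $|\beta d|$ and $R/(NL^2)$ are $O(1/(QL^2))$. Hence $q|d$, and then $|\beta d|\ll R/(NL^2)$.

If $d\ne0$, then $Q\le|d|\ll QK/L^2$, so $K\ge2$. This gives $|\beta|\ge K/(2N)$ and $|\beta d|\ge R/(2N)$, a contradiction. So $d=0$, and $z=z'$ by primitivity.

Now $(\theta-\theta')z=b+O(1/Y)$ with $b\in\ZZ^2$. The integer $\det(b,z)$ is $O(Z/Y)$, hence zero. So $b$ is an integer multiple of $z$, and $\theta-\theta'\in\ZZ+O(1/(YZ))$.
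\end{proof}

Let $\nu$ be the image under $(\theta,z)\mapsto\theta z$ of Lebesgue measure on $\mathfrak W(Q,K)$ times the law of $z$. By Lemma \ref{tubes} and \eqref{atom}, each square of side $1/Y$ has $\nu$-mass $O(LZ^{-\sigma}/N)$. Cauchy--Schwarz and \eqref{LS} give
\[
\int_{\mathfrak W(Q,K)}|S|^2\le\int|f|^2d\nu\ll\frac{L^2N^{4\epsilon}Y^{2-\sigma}Z^{-\sigma}}N\ll\frac{L^7N^{7\epsilon}R^{\gamma(2-\sigma)-\sigma/2}}N .
\]
Since $N^{7\epsilon}\le R^{0.0002}$, inequality \eqref{num} completes the proof of Theorem \ref{minor}.

\subsection{Proof of Theorem \ref{main}}
Summing Theorem \ref{minor} over the $O(\log^2N)$ pairs $(Q,K)$ gives
\[
\|S\|_2^2\ll L^{11}N^{-1}\log^2N .
\]
If $R\le Q_0^{1/2}$, then $0\le1-\Tf\le2Q_0^{-1/2}$ on $\mathfrak W(Q,K)$. For the other pairs $R^{-0.004}\le Q_0^{-0.002}$. Therefore
\[
\|(1-\Tf)S\|_2^2\ll L^{11}Q_0^{-0.002}N^{-1}\log^2N .
\]
By the choice of $\GG$ we have $\hrn(\theta)=\int\hat\psi(t)S(\theta+t/N)\,dt$. Also $|\Tf(\theta)-\Tf(\theta+t/N)|\le|t|/Q_0$. By Parseval's identity, Minkowski's inequality and \eqref{param},
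\[
\sum_n|\mathcal E_N(n)|^2=\|(1-\Tf)\hrn\|_2^2\ll\|(1-\Tf)S\|_2^2+Q_0^{-2}\|S\|_2^2\ll\frac{\log^2N}{NQ_0^{0.001}}.
\]

Suppose that $n\in[N,2N]$ is not a value of $\nn$. Then $\mathcal R_N(n)=0$, and Theorem \ref{major} gives $|\mathcal E_N(n)|\gg N^{-1}(\log N)^{-2}$. The number of such $n$ is therefore
\[
\ll NQ_0^{-0.001}(\log N)^6\ll N^{1-\eta},\qquad\eta=\eta_0/2000 .
\]
Every other $n\in[N,2N]$ counts the independent sets of a triangular cactus of maximum degree $O(k)$, and $k$ is an absolute constant. Summing over dyadic ranges proves the theorem. \qed

\end{document}
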